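\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\din}{\delta_{\rm in}}
\newcommand{\dout}{\delta_{\rm out}}
\newcommand{\dte}{\delta_{\rm teeth}}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{Limit laws for the fluctuations of internal DLA on combs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the inner and outer errors of internal diffusion limited
aggregation (DLA) on the two dimensional comb converge jointly, after an
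explicit normalization, to independent Gumbel variables. We also give an exact
integral test for the almost sure inner bound. For the comb with base $\Z^d$,
we find the asymptotic shape for every $d$, and prove the Gumbel law and the
integral test for the inner error. The outer error obeys the same limit law
when $d$ is large, but it is larger by a constant factor when $2\le d\le 21$.
\end{abstract}

\section{Introduction}

The comb with base $\Z^d$ is the graph $\C_d$ on $\Z^d\times\Z$ in which
$(x,j)$ is joined to $(x,j\pm1)$, and $(x,0)$ is joined to $(x',0)$ when
$|x-x'|=1$. The half-lines $\{(x,j):j\ge1\}$ and $\{(x,j):j\le-1\}$ are the
two \emph{teeth} at $x$. The usual two dimensional comb is $\C_1$.

In internal DLA, simple random walks, called explorers, leave the origin one
after the other. Each one settles on the first site it meets where no earlier
explorer has settled. The occupied sites form the cluster.

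Diaconis and Fulton \cite{DF} proved a central limit theorem for this model on
$\Z$. On $\Z^d$, Lawler, Bramson and Griffeath \cite{LBG} showed that the
cluster is asymptotically a ball. Logarithmic and sublogarithmic bounds on the
error are due to Asselah and Gaudilli\`ere \cite{AG1,AG2} and to Jerison, Levine
and Sheffield \cite{JLS1,JLS2}, and a lower bound is in \cite{AG3}. Averaged
fluctuations are Gaussian on $\Z^d$ \cite{JLS3}, and on many cylinders, for
which see \cite{BSY}.

On $\C_1$ the relevant shape is
\begin{equation}\label{D1}
\D(\rho)=\{(x,j)\in\Z^2:\ \sqrt{3|j|}<\rho-|x|\}.
\end{equation}
It was found by Huss and Sava \cite{HS}, who proved an inner bound. Let $A(n)$
be the cluster formed by the first $|\D(n)|$ explorers. The work closest to
ours is the following theorem of Asselah and Rahmani.

\begin{theorem}[Theorem 1.2 of \cite{AR}]\label{thAR}
On $\C_1$, for some $a>0$, almost surely
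\begin{equation}\label{AR}
\D(n-a\sqrt{\log n})\subset A(n)\subset\D(n+a\sqrt{\log n})
\quad\text{for all large }n.
\end{equation}
\end{theorem}

Define the inner and outer errors by
\[
\din(n)=\inf\{y\ge0:\D(n-y)\subset A(n)\},\qquad
\dout(n)=\inf\{y\ge0:A(n)\subset\D(n+y)\}.
\]
Our first result gives their joint limit law. It also says exactly which
nondecreasing functions can replace $a\sqrt{\log n}$ in the left inclusion of
\eqref{AR}.

\begin{theorem}\label{th1}
On $\C_1$, set $\beta_n=\log\big(2n/\sqrt{\pi\log n}\big)$. For all real $t,t'$,
\[
\lim_{n\to\infty}P\big(2\din(n)^2\le\beta_n+t,\ \ 2\dout(n)^2\le\beta_n+t'\big)
=\exp\big(-e^{-t}-e^{-t'}\big).
\]
If $f\ge1$ is nondecreasing, the probability that $\D(n-f(n))\subset A(n)$ for
all large $n$ is $1$ when $\sum_n f(n)^3e^{-2f(n)^2}<\infty$, and $0$ otherwise.
\end{theorem}

\begin{remark}
The limit law is that of the extremes of $4n$ independent Gaussian variables of
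variance $1/4$, one per tooth. This confirms the picture proposed in
Remark~1.3 of \cite{AR}. The ratio $(2\din(n)^2-\log n)/\log\log n$ tends to
$-1/2$ in probability, while its upper limit is almost surely $5/2$.
\end{remark}

We now turn to general $d$. The approach of \cite{HS,AR} starts from the cluster
of the divisible sandpile, and \cite{AR} leaves its identification open for
$\C_2$. We describe the shape of internal DLA through the solution of
\begin{equation}\label{ode}
H\Big(H''+\frac{d-1}{s}H'\Big)=3(1-H'^2)\ \text{ on }(0,1),\qquad
H(1)=0,\quad H'(1)=-1,
\end{equation}
extended by $0$ for $s>1$. For $\rho>0$, set
\begin{equation}\label{Dd}
h_\rho(x)=\rho\,H\big(r(x)/\rho\big),\qquad
\D(\rho)=\{(x,j):\ \sqrt{3|j|}<h_\rho(x)\},
\end{equation}
and let $\D(\rho)$ be empty for $\rho\le0$. Here $r(x)=|x|$ if $d=1$. If
$d\ge2$, then $r(x)=|x|+O(1/|x|)$ is a lattice version of the norm, defined in
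Section~\ref{sec-shape}. When $d=1$ we have $H(s)=1-s$, and we recover
\eqref{D1}. Define $A(n)$, $\din$ and $\dout$ as before. The part of the outer
error which comes from the teeth with $r(x)\le n$ is
\[
\dte(n)=\inf\big\{y\ge0:\ A(n)\cap\{(x,j):r(x)\le n\}\subset\D(n+y)\big\}.
\]
Let $\sigma_d$ be the area of the unit sphere of $\R^d$. Keep $\beta_n$ as above
for $d=1$, and set
\[
\beta_n=\log\frac{7\sigma_d\,n^d}{2(d-1)\sqrt\pi\,(d\log n)^{3/2}}
\qquad\text{for }d\ge2 .
\]
Our main result contains Theorem~\ref{th1}.

\begin{theorem}\label{th2}
Consider internal DLA on $\C_d$, with $d\ge1$.
\begin{enumerate}
\item[(i)] For some $a=a(d)$, \eqref{AR} holds almost surely.
\item[(ii)] If $f\ge1$ is nondecreasing, the probability that
$\D(n-f(n))\subset A(n)$ for all large $n$ is $1$ when
$\sum_n n^{d-1}f(n)^3e^{-2f(n)^2}<\infty$, and $0$ otherwise.
\item[(iii)] The pair $(2\din(n)^2-\beta_n,\ 2\dte(n)^2-\beta_n)$ converges in
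law to a pair of independent variables with distribution function
$\exp(-e^{-t})$.
\item[(iv)] There is $d_0$ such that $P(\dout(n)=\dte(n))\to1$ if $d=1$ or
$d\ge d_0$.
\item[(v)] If $d\ge2$ and $\alpha^2<2(d-1)/\arcosh(d+1)$, then
$P(\dout(n)>\alpha\sqrt{\log n})\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $2\le d\le21$ one has $2(d-1)/\arcosh(d+1)>d/2$. In these dimensions (iii)
is therefore false with $\dout$ in place of $\dte$: thin tentacles lying in the
base go further than the teeth. We do not find the limit law of $\dout$ for
$2\le d<d_0$. Our only almost sure bound on $\dout$ is (i).
\end{remark}

The proof rests on two large deviation estimates. Let an explorer cross each
edge at its current site at rate $1$. Let $u(x)$ be the total time spent at
$(x,0)$ by the explorers of $A(n)$ before they settle. This is a version of the
odometer of Levine and Peres \cite{LP}. Set
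\[
\hat h(x)=(18u(x))^{1/4},\qquad v=\frac23\int_{\R^d}H(|\xi|)^2\,d\xi,
\]
and define $\rho_n$ by $|\D(n)|=v\rho_n^{d+2}$. We shall see that
$\rho_n-n\to0$.

\begin{proposition}\label{rigid}
There is $C$ such that, for large $n$, the event
\[
\Omega_n=\Big\{\forall x:\ |\hat h(x)-h_{\rho_n}(x)|\le
C\min\Big((\log n)^{1/3},\sqrt{\log n/h_{\rho_n}(x)}\Big)\Big\}
\]
has probability at least $1-n^{-2}$.
\end{proposition}

The second estimate is modelled on the thin tentacle lemmas of
\cite{JLS1,AG2,AR}. Its dependence on $d$ is needed for (iv).

\begin{lemma}\label{tentacle}
There is an absolute constant $c_0>0$ such that, for $L\ge L_0(d)$, all $n$,
and all $z\in\Z^d$ with $|z|>L$,
\[
P\big((z,0)\in A(n),\ \ u(x)\le L^3\text{ whenever }|x-z|\le L+1\big)
\le e^{-c_0L^2\log(d+1)}.
\]
\end{lemma}

Let us explain where \eqref{ode} comes from. As a function of the time $u(x)$
spent at its foot, a tooth is a birth process of size about $\sqrt{2u(x)}$.
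With $N$ explorers, conservation of mass then suggests
$\Delta u+N\ind_0\approx2\sqrt{2u}$ on $\Z^d$. For $d=1$ this is the recursion
solved in \cite{HS}. In general, \eqref{ode} is its radial continuous form,
written for $(18u)^{1/4}$. The birth processes are independent, and
Proposition~\ref{rigid} says that most of them are observed at nearly
deterministic times. This reduces the problem to one about independent teeth,
except near the \emph{rim} $\{r(x)=n\}$.

Section~\ref{sec-prelim} collects facts about the shape, the teeth and a
Green's function; they are proved in the Appendix. Proposition~\ref{rigid} and
Lemma~\ref{tentacle} are proved in Section~\ref{sec-ld}. Part (ii) of
Theorem~\ref{th2} is proved in Section~\ref{sec-inner}, and the other parts in
Section~\ref{sec-outer}. We do not use Theorem~\ref{thAR}.

\section{Preliminaries.}\label{sec-prelim}

\subsection{Notation.}
We write $x'\sim x$ for neighbors in $\Z^d$, and
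$\Delta\phi(x)=\sum_{x'\sim x}(\phi(x')-\phi(x))$. The indicator of $z$ is
$\ind_z$. The standard Gaussian tail is
$Q(t)=(2\pi)^{-1/2}\int_t^\infty e^{-s^2/2}ds$. Positive constants $c,C$ may
depend on $d$ and change from line to line, and $a\asymp b$ means
$cb\le a\le Cb$. The parameters $n$ and $\rho$ are always taken large.

\subsection{On the shape.}\label{sec-shape}
Let $d\ge2$. Set $g_0(r)=r^{2-d}/((d-2)\sigma_d)$ if $d\ge3$, and
$g_0(r)=-\frac1{2\pi}\log r$ if $d=2$. Let $g$ be the solution on $\Z^d$ of
$\Delta g=-\ind_0$ with $g(x)-g_0(|x|)\to0$ at infinity. By \cite{FU,U} (see
also \cite{KS}), there is a smooth function $\omega$ on the sphere such that
\begin{equation}\label{gexp}
g(x)=g_0(|x|)+|x|^{-d}\omega(x/|x|)+O(|x|^{-d-1}).
\end{equation}
We define $r(x)$ by $g_0(r(x))=g(x)$. The function $g$ is strictly decreasing
in each $|x_i|$, because the continuous time heat kernel of $\Z^d$ is. Hence
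$r(x)\ge r(0)>0$, and $r$ is strictly increasing in each $|x_i|$. With
\eqref{gexp}, this gives
\begin{equation}\label{rprop}
r(x)=|x|+O\Big(\frac1{r(x)}\Big),\qquad
c\le\sum_{x'\sim x}(r(x')-r(x))^2=2+O\Big(\frac1{r(x)}\Big).
\end{equation}

\begin{lemma}\label{profile}
For $d\ge1$, \eqref{ode} has a unique solution in $C^2(0,1]$ which is positive
on $(0,1)$. It satisfies $H'\le-1$ and $v<\infty$. Let $\kappa(s)=H(s)-sH'(s)$.
If $d=1$, then $\kappa=1$. If $d\ge2$, then $\kappa>1$ on $(0,1)$,
$\kappa(0+)=\infty$, and
\begin{gather}
\kappa(s)=1+\tfrac{d-1}7(1-s)+o(1-s)\qquad\text{as }s\uparrow1,\label{kappa}\\
-(H^4)'(s)\asymp s^{1-d},\qquad H^4(s)\asymp\int_s^1t^{1-d}dt
\qquad\text{for }s\le\tfrac12.\label{core}
\end{gather}
\end{lemma}

For $\rho>r(x)$ we have $\partial_\rho h_\rho(x)=\kappa(r(x)/\rho)\ge1$. Thus
\begin{equation}\label{mono}
h_{\rho'}(x)\ge h_\rho(x)+\rho'-\max(\rho,r(x))\quad\text{for }\rho'\ge\rho,
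\qquad h_\rho(x)\ge\rho-r(x).
\end{equation}

\subsection{On the teeth.}
We use an exponential embedding, as is classical for urns \cite{AK}. An
explorer which enters a tooth with $j$ occupied sites settles there with
probability $1/(j+1)$, and otherwise returns to the base. Erase the time spent
inside teeth. An explorer on an occupied site $(x,0)$ then jumps to each
$(x',0)$, $x'\sim x$, at rate $1$, and it settles in an adjacent tooth of length
$j$ at rate $1/(j+1)$.

We may therefore build all the clusters from the following independent data.
Each oriented edge $(x,x')$ of $\Z^d$ carries a Poisson process $\Pi_{xx'}$ of
rate $1$. Each tooth carries a sequence
\[
T_j=\sum_{i=1}^j i\,\mathbf e_i,\qquad j\ge1,
\]
where the $\mathbf e_i$ are independent exponentials of mean $1$. Let $u_t(x)$
be the time spent at $(x,0)$ up to time $t$. When $u_t(x)$ reaches a point of
$\Pi_{xx'}$, the current explorer jumps to $(x',0)$, and settles if that site is
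empty. When $u_t(x)$ reaches the time $T_j$ of a tooth at $x$, the explorer
settles at height $j$ in that tooth. For each tooth, put
\[
Z_j=(18T_j)^{1/4}-\sqrt{3j},\qquad Y(s)=\#\{j\ge1:T_j\le s\}.
\]
For a tooth at $x$ and $j\ge1$, we then have
\begin{equation}\label{occ}
\text{height $j$ is occupied}\iff T_j\le u(x)\iff Z_j\le\hat h(x)-\sqrt{3j}.
\end{equation}

The variable $Z_j$ is nearly Gaussian with variance $1/4$. It is important for
the integral test that the constant $2$ in \eqref{chern} is valid even for
short teeth.

\begin{lemma}\label{tooth}
For all $j\ge1$ and $y\ge0$,
\begin{equation}\label{chern}
P(|Z_j|>y)\le C\exp(-2y^2-cy^4/j).
\end{equation}
For each $M$, uniformly in $0\le y\le Mj^{1/6}$,
\begin{equation}\label{cramer}
P(\pm Z_j>y)=Q(2y)\big(1+O((1+y^3)/\sqrt j)\big).
\end{equation}
For $s\ge0$ and $|\theta|\le c$,
\begin{equation}\label{birth}
|EY(s)-\sqrt{2s}|\le C,\qquad
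\log Ee^{\theta(Y(s)-EY(s))}\le C\theta^2(1+\sqrt s).
\end{equation}
\end{lemma}

\begin{lemma}\label{maxima}
Let $y$ be large.
\begin{enumerate}
\item[(a)] If $j\ge y^6$, then
$P(\max_{j\le i\le j(1+y^{-2})}Z_i>y)\le Cy^{-1}e^{-2y^2}$.
\item[(b)] Let $J$ be a set of at most $y^5$ integers, all at least $y^7$, whose
consecutive ratios are at least $1+y^{-2}$. Then
$P(\max_{i\in J}Z_i>y)\ge c|J|y^{-1}e^{-2y^2}$.
\end{enumerate}
\end{lemma}

\subsection{On Green's functions.}\label{sec-green}
Given $\rho$, set
\[
N=v\rho^{d+2},\quad h=h_\rho,\quad \ell=\frac{h^2}3,\quad
U=\frac{\ell^2}2=\frac{h^4}{18},\quad \EE=|\Delta U+N\ind_0-2\ell|.
\]
Here $\ell$ and $U$ are the predicted tooth length and odometer, and $\EE$ is
the error in the mass balance. To regularize $h$ at the rim, we take a
parameter $K$ and set
\[
k=(h^4+K^4)^{1/4},\qquad V=6/k^2,\qquad B=k^{5/2}.
\]
Note that $V$ is the derivative of $s\mapsto2\sqrt{2s}$ at $k^4/18$, and that
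$VB=6\sqrt k$.

\begin{lemma}\label{barrier}
There is $K_0\ge6$ such that, for $\rho$ large and $K_0\le K\le\rho$,
\begin{equation}\label{bar}
\Delta B+\EE\le5\sqrt k\qquad\text{and}\qquad\Delta U\le Ck^2\qquad\text{on }\Z^d.
\end{equation}
Moreover, $\rho_n=n+O(n^{-1}\log^2n)$.
\end{lemma}

Let $\Lambda=\{x\in\Z^d:|x|\le N\}$. It contains the support of $U$. Let $G$ be
the inverse of $V-\Delta$ on $\Lambda$, with zero values outside $\Lambda$. The
kernel $G$ is symmetric and nonnegative.

\begin{lemma}\label{green}
Under the assumptions of Lemma~\ref{barrier}, for $z\in\Lambda$,
\begin{gather}
\max_xG(z,x)\le k(z),\qquad
\sum_xG(z,x)\big(\sqrt{k(x)}+\EE(x)\big)\le B(z),\label{G1}\\
\sum_xk(x)^2G(z,x)^2+\sum_x\sum_{x'\sim x}k(x)^4\big(G(z,x')-G(z,x)\big)^2
\le Ck(z)^5.\label{G2}
\end{gather}
\end{lemma}

In Sections~\ref{sec-ld}--\ref{sec-outer} we take $\rho=\rho_n$. Then $N$ is the
number of explorers, and $u$ vanishes outside $\Lambda$.

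\section{Large Deviations.}\label{sec-ld}

\subsection{On the lower tail of the odometer.}
The supermartingale used here is a multiplicative form of the argument of
\cite{LBG}, in the spirit of the exponential estimates of \cite{AG1}.

\begin{lemma}\label{lower}
For all $z\in\Z^d$ and $t\ge0$,
\begin{equation}\label{low1}
P\big(\hat h(z)\le h(z)-t\big)\le Ce^{-ch(z)t^2}.
\end{equation}
If $(T_j)$ and $Y$ belong to one of the teeth at $z$, then also
\begin{equation}\label{low2}
P\big(\hat h(z)\le h(z)-t,\ \ Y(u(z))\le\ell(z)\ \big|\ (T_j)_{j\ge1}\big)
\le Ce^{-ch(z)t^2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $t\le h(z)$ and $h(z)\ge1$. Take $K=K_0$, so that
$k(z)\asymp h(z)$. Put $\bar\ell=k^2/3$. Then $V=2/\bar\ell$ and
$0\le\bar\ell-\ell\le C$. For $0\le\theta\le1/(2k(z))$, set
\[
\phi=\theta G(z,\cdot)\le\tfrac12,\qquad
w(x,j)=\phi(x)\big(1-|j|/\bar\ell(x)\big)_+ .
\]
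Let $M_s$ be the product of $1-w$ over the positions of all $N$ explorers at
time $s$, those not yet launched being at the origin.

Suppose the current explorer is at $(x,0)$. Settling at height $j+1$ happens at
rate $1/(j+1)$, and raises its factor by at most $\phi(x)(j+1)/\bar\ell(x)$. The
drift of its factor is thus at most $(V-\Delta)\phi(x)\le\theta\ind_z(x)$.
Hence $M_s\exp(-\theta'u_s(z))$ is a bounded supermartingale, where
$\theta'=\theta/(1-\phi(z))$.

Initially $M_0\le e^{-N\phi(0)}$. At the end the explorers are on distinct
sites. We have $1-w\ge e^{-w-w^2}$, and the sum of $w$ over a tooth at $x$ is
at most $\phi(x)\bar\ell(x)/2$. Using \eqref{G2} for the sum of $w^2$, we get
\begin{equation}\label{low3}
\log Ee^{-\theta'u(z)}\le-N\phi(0)+\sum_x\phi(x)(\bar\ell(x)+1)+C\theta^2k(z)^5.
\end{equation}
On the other hand,
\[
\theta U(z)=\sum\phi\,(V-\Delta)U\le
N\phi(0)+\sum\phi\,\big(\ell^2/\bar\ell-2\ell+\EE\big).
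\]
By \eqref{G1}, the first two terms on the right of \eqref{low3} add up to at most
\[
-\theta U(z)+\sum\phi\,\big((\bar\ell-\ell)^2/\bar\ell+1+\EE\big)
\le-\theta U(z)+C\theta k(z)^{5/2}.
\]
Since $(\theta'-\theta)U(z)\le C\theta^2k(z)^5$, we conclude that
\begin{equation}\label{low4}
Ee^{\theta'(U(z)-u(z))}\le C\exp\big(C\theta^2h(z)^5\big).
\end{equation}
If $\hat h(z)\le h(z)-t$, then $U(z)-u(z)\ge h(z)^3t/18$. Markov's inequality
with $\theta=ct/h(z)^2$ and $c$ small gives \eqref{low1}.

For \eqref{low2}, condition on the given tooth and redefine $w$ to be the
constant $\phi(z)$ on it. Settling there no longer changes $M_s$. So the
supermartingale property holds with $\theta'=\theta_1/(1-\phi(z))$, where
$\theta_1=\theta-\phi(z)/\bar\ell(z)$. By \eqref{G1} and $K_0\ge6$, we have
$\theta/2\le\theta_1\le\theta$. On the event $Y(u(z))\le\ell(z)$, the occupied
part of this tooth contributes at most $\theta^2k(z)^4$ to the sum of $w^2$. It
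contributes at most $\phi(z)\ell(z)$ to the sum of $w$, in place of
$\phi(z)\bar\ell(z)/2$. The excess is
\[
\phi(z)\Big(\ell(z)-\frac{\bar\ell(z)}2\Big)\le
\phi(z)\frac{\ell(z)^2}{2\bar\ell(z)}=(\theta-\theta_1)U(z).
\]
Thus \eqref{low4} holds with the new $\theta'$, for the conditional expectation
restricted to that event. We conclude as before.
\end{proof}

\subsection{Proof of Proposition~\ref{rigid}.}
Apply \eqref{low1} with $t=C\sqrt{\log n/h(z)}$ and take a union bound. This
gives the lower bound on $\hat h$, because $\hat h\ge0$ takes care of the points
where $h\le(\log n)^{1/3}$.

For the upper bound take $K=(C_1\log n)^{1/3}$, and set
\[
\lambda=10^{-3}K^{3/2},\qquad b=\lambda B\le10^{-3}k^4.
\]
If $u\le U+b$, then $\hat h\le CK$ where $h\le K$, and
$\hat h\le h+CK^{3/2}h^{-1/2}$ elsewhere. Since $C_1$ is at our disposal, it is
enough to prove
\begin{equation}\label{up}
P\big(\exists x:\ u(x)\ge U(x)+b(x)\big)\le C|\Lambda|e^{-cK^3}.
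\end{equation}
We subtract from the odometer a corrector which absorbs the noise, and then use
the maximum principle.

\paragraph{The corrector.}
Let $\tau$ be the first time at which $u_\tau(x)=U(x)+b(x)$ for some $x$, or the
time at which the $N$th explorer settles if this comes first. Let $\xi_t(x)$ be
the number of base steps into $x$ up to time $t$, minus the number out of $x$,
minus $\Delta u_t(x)$. Let $Y_x^\pm$ be the processes $Y$ of the two teeth at
$x$. Counting the explorers above $x$ gives
\begin{equation}\label{mass}
Y_x^+(u_\tau(x))+Y_x^-(u_\tau(x))\le N\ind_0(x)+\Delta u_\tau(x)+\xi_\tau(x).
\end{equation}
Put $s_x=U(x)+0.98\,b(x)$, and define
\[
\eta(x)=2\sqrt{2s_x}-Y_x^+(s_x)-Y_x^-(s_x),\qquad
\chi(z)=\sum_xG(z,x)\big(\xi_\tau(x)+\eta(x)\big).
\]
We claim that for each $z\in\Lambda$,
\begin{equation}\label{chi}
P\big(|\chi(z)|>0.01\,b(z)\big)\le Ce^{-cK^3}.
\end{equation}
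First,
\[
\sum_xG(z,x)\xi_t(x)=\sum_x\sum_{x'\sim x}\big(G(z,x')-G(z,x)\big)
\big(\Pi_{xx'}(u_t(x))-u_t(x)\big)
\]
is a martingale with jumps at most $k(z)$. Since $u_\tau\le k^4$, its
predictable variation at time $\tau$ is at most $Ck(z)^5$, by \eqref{G2}.
Freedman's inequality \cite{F} bounds the probability that a martingale with
jumps at most $J$ and predictable variation at most $W$ deviates by $a$, by
$2\exp(-a^2/(2W+2aJ))$. For $a=b(z)/300$ this is at most $2e^{-cK^3}$.

Second, the $\eta(x)$ are independent. By \eqref{birth} and Lemma~\ref{green},
the mean of $\sum_xG(z,x)\eta(x)$ is $O(B(z))=o(b(z))$. Its centered
log-Laplace transform is at most $C\theta^2k(z)^5$ for $|\theta|\le c/k(z)$.
Taking $\theta=\pm c\,b(z)/k(z)^5$ completes the proof of \eqref{chi}.

\paragraph{The maximum principle.}
Assume that $|\chi|\le0.01\,b$ everywhere, and that $u_\tau=U+b$ somewhere. The
function $w=u_\tau-U-\chi$ vanishes outside $\Lambda$. The maximum $m$ of $w/b$
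lies in $[0.99,1.01]$ and is attained at some $x\in\Lambda$. At this point
$u_\tau(x)\ge s_x$. Combining \eqref{mass}, the definition of $\EE$, and
$(V-\Delta)\chi=\xi_\tau+\eta$, we find that at $x$
\[
\Delta w\ge2\sqrt{2s_x}-2\sqrt{2U}-V\chi-\EE .
\]
As $18s_x\le1.018\,k^4$, concavity gives
$2\sqrt{2s_x}-2\sqrt{2U}\ge0.98\,Vb/\sqrt{1.018}\ge0.97\,Vb$. Therefore
\[
\Delta w\ge0.96\,Vb-\EE=5.76\,\lambda\sqrt k-\EE .
\]
But $w\le mb$, with equality at $x$. By \eqref{bar} and $m\lambda\ge1$, we have
$\Delta w\le m\lambda\Delta B\le5.05\,\lambda\sqrt k-\EE$ at $x$. This is a
contradiction, so \eqref{chi} implies \eqref{up}.\qed

\subsection{Proof of Lemma~\ref{tentacle}.}
Call a tooth \emph{long} if $Y(L^3)\ge L^{7/4}$. By \eqref{chern}, this has
probability at most $\exp(-L^{7/4})$. On the event of the lemma, the number of
base steps into the ball $\{|x-z|\le L\}$ is bounded by a Poisson variable of
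mean $CL^{d+2}$. After discarding an event of probability at most
$\exp(-L^{9/4}/2)$, we may therefore assume that the ball carries at most
$\sqrt L$ long teeth, and that at most $L^{d+3}$ explorers enter it.

\paragraph{A thin block is crossed many times.}
For $i\ge0$, shell $i$ is $\{x:5i\le|x-z|<5i+5\}$. Starting from $i=0$, group
the shells into consecutive blocks $I_1,I_2,\dots$, with
$|I_m|=\lfloor L/(10m^2)\rfloor$. They all lie within distance $0.9L$ of $z$.
Put $t_1=1$, and $t_m=4^{m-2}d$ for $m\ge2$. A shell of $I_m$, $m\ge2$, is
\emph{thin} for a cluster if one of the following holds:
\begin{itemize}
\item the cluster has at most $t_m$ sites $(x,j)$ with $x$ in the shell;
\item $t_m\ge L^{7/4}$, and each tooth of the shell has at most $t_m$ occupied
sites.
\end{itemize}
A shell which is thin for $A(n)$ is thin for all earlier clusters.

Let $m\ge2$ be the least index such that at least half of the shells of $I_m$
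are thin for $A(n)$. Since there are at most $\sqrt L$ long teeth, $m$ exists
and $t_m\le4L^{7/4}$. In particular $m\le C\log L$. At least
$p_m=\lceil t_{m-1}|I_{m-1}|/2\rceil$ explorers have settled above $I_{m-1}$.
For $m\ge3$ this follows from minimality. For $m=2$ it holds because $A(n)$
connects the origin to $(z,0)$. All these explorers have crossed $I_m$.

\paragraph{The cost of one crossing.}
Fix $m$ and a set $S$ of at least half of the shells of $I_m$. Consider an
explorer moving in a cluster for which the shells of $S$ are thin. When its base
point $x$ satisfies $5i+1<|x-z|<5i+4$ with $i\in S$, it settles above shell $i$
at rate at least $\mu_m$, where
\[
\mu_2=d,\qquad\mu_m=1/t_m\quad(m\ge3).
\]
Indeed, for $m=2$ at least $d$ of its $2d$ base neighbors are empty. For $m\ge3$
the two teeth give a rate of at least $2/(t_m+1)$.

Let $\psi$ be the $C^1$ function on $[0,\infty)$ which equals $1$ near infinity,
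with $\psi''=\frac12\mu_m\psi(5i+5)$ on $(5i+2,5i+3)$ for $i\in S$, and
$\psi''=0$ elsewhere. It is convex and nonincreasing. If $a$ and $a'$ are the
values of $\psi$ and $|\psi'|$ at the outer edge of a shell of $S$, then at its
inner edge $|\psi'|=a'+\mu_ma/2$ and $\psi\ge a+|\psi'|$. Solving this
recursion, with $\cosh\gamma=1+\mu_m/4$, we see that at the inner edge of $I_m$
\[
\psi\ge\cosh(\gamma|S|)\ge1/q_m,\qquad\text{where }
q_m=2\big(1+\sqrt{\mu_m/2}\big)^{-|I_m|/2}.
\]
Write $\varrho=|x-z|$, and $\varrho'=|x'-z|$ for $x'\sim x$. We have
$\sum_{x'}(\varrho'-\varrho)\ge0$ by convexity, and
$\sum_{x'}(\varrho'-\varrho)^2\le4$ for large $\varrho$. Hence, for
$\varrho\ge5|I_1|$,
\[
\sum_{x'\sim x}\big(\psi(\varrho')-\psi(\varrho)\big)
\le2\sup_{(\varrho-1,\varrho+1)}\psi''.
\]
The right side vanishes unless $5i+1<\varrho<5i+4$ for some $i\in S$, in which
case it equals $\mu_m\psi(5i+5)$. So $\psi(\varrho)$, set to zero when the
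explorer settles before crossing $I_m$, is a supermartingale until $I_m$ is
crossed. An explorer entering the ball thus crosses $I_m$ with probability at
most $q_m$.

\paragraph{Conclusion.}
In our range of $m$, we have $\log(1/q_m)\ge cL^{1/8}/\log^2L$. For fixed $m$ and
$S$, the probability that $p_m$ of the first $L^{d+3}$ explorers to enter the
ball make such a crossing is at most $(L^{d+3}q_m)^{p_m}\le q_m^{p_m/2}$. With
absolute constants $c,c'$,
\[
p_2\log\frac1{q_2}\ge cL^2\log(d+1),\qquad
p_m\log\frac1{q_m}\ge cL^2\frac{\sqrt{t_m}}{m^4}\ge c'L^2\sqrt d\quad(m\ge3).
\]
There are at most $L2^L$ choices of $(m,S)$, and the lemma follows.\qed

\section{Inner Fluctuations.}\label{sec-inner}

We prove Theorem~\ref{th2}(ii), which implies the inner inclusion in (i). Near
the rim, Proposition~\ref{rigid} is not accurate enough, and we use the
following bound.

\begin{lemma}\label{onesite}
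If $y\ge1$ and $\sqrt{3|j|}+y\le h(x)$, then
$P((x,j)\notin A(n))\le Ce^{-2y^2}$. If moreover $|j|\ge y^6$, then
$P((x,j)\notin A(n))\le Cy^{-1}e^{-2y^2}$.
\end{lemma}

\begin{proof}
If $(x,0)$ is empty then $\hat h(x)=0$, and \eqref{low1} gives the bound
$Ce^{-cy^3}$. By symmetry we may now take $j\ge1$. If $(x,j)$ is empty, its tooth
has fewer than $j\le\ell(x)$ occupied sites, and $\hat h(x)\le h(x)-(y-Z_j)$ by
\eqref{occ}. So \eqref{low2} gives
\[
P((x,j)\notin A(n))\le CE\exp\big(-ch(x)(y-Z_j)_+^2\big)=CP(Z_j>y-\zeta),
\]
where $\zeta\ge0$ is independent of $Z_j$ and $P(\zeta>t)=e^{-ch(x)t^2}$. The
event $\zeta>y/2$ has probability at most $e^{-cy^3/4}$. By \eqref{chern}, its
complement contributes at most
\[
Ce^{-2y^2-cy^4/j}Ee^{4y\zeta}\le
C\exp\big(-2y^2-cy^4/j+Cy^2/\sqrt j\big)\le Ce^{-2y^2},
\]
where we used $h(x)\ge\sqrt j$. When $j\ge y^6$, we have $Ee^{4y\zeta}\le C$, and
using \eqref{cramer} in place of \eqref{chern} gains the factor $1/y$.
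\end{proof}

Put $q(y)=y^3e^{-2y^2}$, which decreases on $[1,\infty)$. In this section $m$
runs over the large powers of $2$. The series in (ii) converges if and only if
$\sum_mm^dq(f(m))$ does. By the Borel--Cantelli lemma, almost surely $\Omega_n$
holds for all large $n$.

\paragraph{The series converges.}
Replacing $f(n)$ by its minimum with $1+\sqrt{d\log n}$ preserves convergence.
Also $m^dq(f(m))\to0$. So we may assume that $y:=f(m)\asymp\sqrt{\log m}$.

Let $m\le n<2m$, and suppose that $\D(n-f(n))\not\subset A(n)$. The cluster is
connected. Hence there is $x$ with $r(x)<n-y$ such that one of the sites
$(x,\pm j)$ is empty, where $j=j(n,x)$ is the largest integer with
$\sqrt{3j}<h_{n-y}(x)$. By \eqref{mono} and Lemma~\ref{barrier},
$h(x)\ge\sqrt{3j}+y-1/y$.

By \eqref{mono}, there are $O(m^{d-1}y^3)$ points $x$ with $j(n,x)<y^6$, and
$O(m^{d-1}y^4)$ with $y^6\le j(n,x)\le y^8$. Apply the two bounds of
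Lemma~\ref{onesite} to these two groups, and sum over $n$. The probability that
some such site is empty, for some $n\in[m,2m)$, is at most $Cm^dq(y)$.

If $j(n,x)>y^8$, then $h(x)\ge y^4$, and $\hat h(x)\ge h(x)-C/y$ on $\Omega_n$.
An empty site then forces $Z_j>y-C/y$. This concerns $O(m^d)$ teeth, and heights
$y^8<j\le m^C$. We cover these heights by $O(y^2\log m)=O(y^4)$ intervals as in
Lemma~\ref{maxima}(a). The total probability is again at most $Cm^dq(y)$. The
Borel--Cantelli lemma concludes the proof in this case.

\paragraph{The series diverges.}
Set $y=y_m=\max(f(4m),\frac12\sqrt{\log m})$. Since
$m^dq(\frac12\sqrt{\log m})\to\infty$, we still have $\sum_mm^dq(y_m)=\infty$.
The values of $m$ with $y_m>\sqrt{d\log m}$ contribute a finite sum, and we
discard them.

Fix a tooth at a point $x$ with $m\le r(x)<2m$. Consider the integers $n$ with
$m^{1/4}\le n-r(x)\le m^{1/2}$, and define $j(n,x)$ as above. In this range
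$\partial_\rho h_\rho(x)=1+O(m^{-1/2})$. The heights $j(n,x)$ therefore go from
order $m^{1/2}$ to order $m$, with consecutive ratios $1+O(m^{-1/4})$. Moreover,
on $\Omega_n$,
\begin{equation}\label{div}
\hat h(x)-\sqrt{3j(n,x)}\le y+O(m^{-1/9})\le y+1/y.
\end{equation}
Among these heights choose a set $J_x$ with consecutive ratios at least
$1+y^{-2}$ and $|J_x|\asymp y^2\log m\asymp y^4$. By Lemma~\ref{maxima}(b),
\[
P\Big(\max_{j\in J_x}Z_j>y+1/y\Big)\ge c\,q(y).
\]
As $m$ and $x$ vary, these events concern distinct teeth, so they are
independent. The sum of their probabilities is infinite, so almost surely
infinitely many occur. By \eqref{occ} and \eqref{div}, each of them with $m$
large gives an $n\in[m,4m]$ such that $\D(n-y_m)\not\subset A(n)$. As
$f(n)\le y_m$, the proof of (ii) is complete.\qed

\section{Outer Fluctuations.}\label{sec-outer}

\subsection{The bulk region.}
We prove (iii). Fix $t,t'$, and define $y,y'>0$ by $2y^2=\beta_n+t$ and
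$2y'^2=\beta_n+t'$. Both are equivalent to $\sqrt{(d/2)\log n}$. For a tooth at
$x$ with $r(x)\le n$, let $j\ge0$ be the largest integer with
$\sqrt{3j}<h_{n-y}(x)$, if there is one. Let $j'\ge1$ be the least integer with
$\sqrt{3j'}\ge h_{n+y'}(x)$. Call the tooth \emph{late} if its site of height $j$
is empty, height $0$ meaning $(x,0)$. Call it \emph{early} if its site of height
$j'$ is occupied. It is enough to show that
\begin{equation}\label{goal}
P(\text{no tooth is late or early})\to\exp(-e^{-t}-e^{-t'}).
\end{equation}

There are $O(n^{d-1/2})$ teeth with $n-\sqrt n<r(x)\le n$. By \eqref{mono} and
Lemma~\ref{onesite}, each is late with probability at most $n^{-d+o(1)}$. On
$\Omega_n$, an early one has $Z_{j'}\le-y'+C(\log n)^{1/3}$, which has
probability at most $n^{-d+o(1)}$ by \eqref{chern}. So these teeth can be
ignored. When $d\ge2$, we can also ignore the teeth with $r(x)\le n/2$. There
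$\kappa\ge1+c$, and the same two arguments give the bound $n^{-d-c}$.

Let $\mathcal T$ be the set of remaining teeth. For them $j,j'\ge cn$, and
\[
h(x)-\sqrt{3j}=y\,\kappa(r(x)/n)+O(n^{-1/2}),\quad
\sqrt{3j'}-h(x)=y'\kappa(r(x)/n)+O(n^{-1/2}).
\]
On $\Omega_n$, $u(x)$ lies between the deterministic values
$u_\pm=(h(x)\pm n^{-1/5})^4/18$. By \eqref{cramer}, uniformly on $\mathcal T$,
\begin{equation}\label{probs}
P(T_j>u_\pm)\sim Q\big(2y\kappa(r(x)/n)\big),\qquad
P(T_{j'}\le u_\pm)\sim Q\big(2y'\kappa(r(x)/n)\big).
\end{equation}
On $\Omega_n$, the event that a tooth is late or early is contained in
$\{T_j>u_-\}\cup\{T_{j'}\le u_+\}$, and it contains the disjoint union
$\{T_j>u_+\}\cup\{T_{j'}\le u_-\}$. These bounding events are independent from
tooth to tooth, and their probabilities are uniformly small. So \eqref{goal}
follows from \eqref{probs} if
\[
\Sigma:=\sum_{\mathcal T}Q\big(2y\kappa(r(x)/n)\big)\to e^{-t},
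\]
the computation for $y'$ being identical. Recall that
$Q(2y)\sim e^{-2y^2}/(2y\sqrt{2\pi})$. If $d=1$, then
\[
\Sigma\sim4nQ(2y)\sim\frac{2n}{\sqrt{\pi\log n}}\,e^{-2y^2}=e^{-t}.
\]
If $d\ge2$, the summand changes by a factor $1+o(1)$ over a unit cube. Laplace's
method and \eqref{kappa} give
\[
\Sigma\sim2\sigma_dn^d\int_{1/2}^1Q(2y\kappa(s))s^{d-1}ds
\sim2\sigma_dn^d\,\frac{7\,Q(2y)}{4(d-1)y^2}\sim e^{\beta_n-2y^2}=e^{-t}.
\]
This proves (iii).\qed

\subsection{The rim.}
On $\Omega_n$ we have $u(x)\le s_n:=C(\log n)^{4/3}$ whenever $r(x)>n$. Let
$L\asymp\sqrt{\log n}$, so that $s_n\le L^3$. If the cluster reaches
$\{r\ge n+L+3\}$, it contains one of the $O(n^{d-1})$ sites $(z,0)$ with
$n+L+3\le r(z)\le n+L+5$. Lemma~\ref{tentacle} gives
\begin{equation}\label{reach}
P\big(\Omega_n,\ A(n)\text{ reaches }\{r\ge n+L+3\}\big)
\le Cn^{d-1}e^{-c_0L^2\log(d+1)}.
\end{equation}

\paragraph{Proof of (i).}
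Take $L=a_1\sqrt{\log n}$ with $a_1$ large. By \eqref{reach}, \eqref{chern} and
the Borel--Cantelli lemma, the following hold almost surely for large $n$. The
event $\Omega_n$ occurs, the cluster lies in $\{r<n+L+3\}$, and $Z_j\ge-L$ for
all teeth above $\Lambda$ and all $j\le N$. By \eqref{occ}, each $(x,j)\in A(n)$
then satisfies $\sqrt{3|j|}\le h(x)+2L$. By \eqref{mono}, it belongs to
$\D(n+4L)$.\qed

\paragraph{Proof of (iv).}
Let $y=\sqrt{(d/2)\log n}$ and $L=y/2$. The right side of \eqref{reach} is
$Cn^{d-1-c_0d\log(d+1)/8}$. It tends to $0$ if $d=1$, and also if $d$ is large,
because $c_0$ is absolute.

Next, the density of $i\,\mathbf e_i$ is at most $1/i$, so
$P(T_j\le s_n)\le s_n^j/(j!)^2\le(e^2s_n/j^2)^j$. For $j=\lceil y^2/48\rceil$
this is smaller than any power of $n$. Hence, with probability tending to one,
each $(x,j)\in A(n)$ with $r(x)>n$ satisfies $r(x)<n+y/2+3$ and
$\sqrt{3|j|}<y/4$. Such a site lies in $\D(n+0.9y)$ by \eqref{mono}. Since
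$\dte(n)/y\to1$ in probability by (iii), the claim follows.\qed

\paragraph{Proof of (v).}
Put $\gamma=\arcosh(d+1)$. Choose $\alpha'>|\alpha|$ with
$\gamma\alpha'^2/2<d-1$, and a small $\varepsilon>0$. Let
$L=\lfloor\alpha'\sqrt{\log n}\rfloor$, and let $e_1$ be the first basis vector
of $\Z^d$. On each lattice line parallel to $e_1$ and within distance
$\varepsilon n$ of the origin, choose $x$ with $x_1>0$ and
$|r(x)-n+\varepsilon\sqrt{\log n}|\le1$. There are of order $n^{d-1}$ such
points. On $\Omega_n$ they satisfy $u(x)\ge c_\varepsilon\log^2n$. By the Poisson
lower tail, with probability tending to one, at least $L$ steps are made from $x$
to $x+e_1$ for each of them.

This last statement concerns only the law of the trajectories. We now realize
them with independent stacks of uniform instructions, one stack per site of
$\C_d$, as in \cite{DF}. Consider the base segment $x+e_1,\dots,x+Le_1$. In an
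auxiliary process, the segment is initially empty, and $L$ explorers start in
turn from $x+e_1$. They use the stacks of the segment, and are removed if they
leave it. Call the segment \emph{good} if they all settle in it. Solving
$(2d+2)p_i=p_{i-1}+p_{i+1}$ shows that this has probability
\[
\prod_{i=1}^L\frac{\sinh\gamma}{\sinh(i\gamma)}\ge e^{-\gamma L^2/2-CL}\gg n^{1-d}.
\]
The segments are disjoint, so with probability tending to one some segment is
good.

In the real process, the number of instructions used at a site is
$(\text{arrivals}-1)_+$. Suppose that at least $L$ steps go from $x$ to $x+e_1$.
By induction on the steps of the auxiliary process, each instruction it uses is
also used by the real process. So a good segment is entirely occupied in $A(n)$.
This gives
\[
\dout(n)\ge r(x+Le_1)-n\ge(1-\varepsilon)L-\varepsilon\sqrt{\log n}-2,
\]
which exceeds $\alpha\sqrt{\log n}$ if $\varepsilon$ is small.\qed

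\vskip 1cm
\centerline{\large\bf APPENDIX}
\appendix

\section{Proof of Lemma~\ref{profile}.}
Near $s=1$, use $a=H$ as the variable and put $p=-H'$. Then \eqref{ode} reads
$(a^6(p^2-1))'=2(d-1)a^6p/s$, that is
\begin{equation}\label{fix}
p(a)^2=1+\frac{2(d-1)}{a^6}\int_0^a\frac{t^6p(t)}{s(t)}\,dt,\qquad
s(a)=1-\int_0^a\frac{dt}{p(t)}.
\end{equation}
For small $a_0$, this is a fixed point equation for a contraction on the
continuous functions $p:[0,a_0]\to[1,2]$. We get local existence and
uniqueness, and $p(a)=1+(d-1)a/7+O(a^2)$. By \eqref{ode}, $H''(s)\to(d-1)/7$ as
$s\uparrow1$. Since $\kappa'=-sH''$, this proves \eqref{kappa}.

The function $\Phi=H^4/18$ solves $\Phi''+\frac{d-1}s\Phi'=2\sqrt{2\Phi}$. As
long as the solution exists,
\[
m(s):=-s^{d-1}\Phi'(s)=\int_s^12\sqrt{2\Phi(t)}\,t^{d-1}dt
\]
is positive and decreasing in $s$. So $0<\Phi(s)\le m(s)s^{1-d}$, and therefore
$|m'|\le2\sqrt{2m}$. Thus $m$ is bounded, and the solution extends to $(0,1]$.
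Also $v=\sigma_dm(0+)<\infty$, and \eqref{core} holds. Finally, \eqref{fix}
remains valid on the whole range. It gives $H'\le-1$, strictly on $(0,1)$ if
$d\ge2$. In that case $\kappa(s)>(1-s)+s=1$, and $\kappa\ge H\to\infty$ at
$0$.\qed

\section{Proof of the Green's function estimates.}

\subsection{Proof of Lemma~\ref{barrier}.}

\paragraph{The error $\EE$.}
For $d=1$ we have $U=(\rho-|x|)_+^4/18$ and $N=4\rho^3/9$. A direct computation
gives $\EE\le C(1+\rho\ind_0)$. For $d\ge2$ we show that
\begin{equation}\label{res}
\EE(x)\le C\nu(r(x)),\qquad\text{where }\nu=1+h^2/r^2 .
\end{equation}
Here $h$, $\ell$ and $U$ are viewed as functions of a real variable $r$. By
Lemma~\ref{profile}, $|h'|\le C(1+h/r)$, and then $|hh''|\le C\nu$ by
\eqref{ode}. So $\ell'$ is locally Lipschitz on $(0,\infty)$, and
$|\ell^{(i)}|\le C\nu r^{2-i}$ for $i=0,1,2$. Write $U=\Psi(g_0(r))$ and
$\gamma=-g_0'(r)=r^{1-d}/\sigma_d$. The equation for $\Phi$ gives
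\[
\Psi'=\int_{|\xi|>r}2\ell(|\xi|)\,d\xi,\qquad\Psi''=2\ell\gamma^{-2},\qquad
|\Psi'''|\le C\nu r\gamma^{-3},\qquad|\Psi''''|\le C\nu\gamma^{-4}.
\]
Take $r=r(x)$, and let $a_{x'}=g(x')-g(x)$ for $x'\sim x$. By \eqref{gexp}, and
by pairing opposite neighbors, we have $|a_{x'}|\le C\gamma$ and
\[
\sum a_{x'}=-\ind_0(x),\qquad\sum a_{x'}^2=2\gamma^2(1+O(r^{-2})),\qquad
\sum a_{x'}^3=O(\gamma^3/r).
\]
The quantities $r$, $\gamma$ and $\nu$ change by bounded factors between $r(x)$
and $r(x')$. Taylor's formula gives
$\Delta U=-\Psi'(g(0))\ind_0+2\ell+O(\nu)$. Moreover,
$N-\Psi'(g(0))=\int_{|\xi|<r(0)}2\ell=O(\nu(r(0)))$ by \eqref{core}. This proves
\eqref{res}. In all dimensions, it follows that $\Delta U\le Ck^2$.

The error $\EE$ vanishes for $r>\rho+2$. The bounds just proved, with
\eqref{core}, give $\sum_x\EE(x)\le C\rho^d\log^2\rho$. Since
$\sum_x\Delta U(x)=0$, we obtain
\[
|\D(\rho)|=\sum_x2\ell(x)+O(\rho^d)=v\rho^{d+2}+O(\rho^d\log^2\rho).
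\]
Taking $\rho=n$ gives the estimate on $\rho_n$.

\paragraph{The barrier near the origin.}
Recall that $B=(k^4)^{5/8}$ and $\Delta(k^4)=18\Delta U$. If $d=1$, then
$\Delta U(0)\le-c\rho^3$, and concavity gives
$\Delta B(0)\le-c\rho^{3/2}\le-\EE(0)$.

Put $\delta_{x'}=k(x')^4/k(x)^4-1$. Let $d\ge2$ and $r=r(x)\le\rho/4$. Then
$k\asymp h\ge\rho/2$. By \eqref{core} and \eqref{rprop}, $\delta_{x'}\le C$ and
$\sum\delta_{x'}^2\ge c(r\log(\rho/r))^{-2}$. The inequality
$(1+\delta)^{5/8}\le1+\frac58\delta-c\delta^2$, valid for $-1\le\delta\le C$,
gives
\[
\Delta B/B\le C\rho^{-2}-c\,(r\log(\rho/r))^{-2}.
\]
Fix $\varepsilon>0$ so small that the first term is at most half of the second
when $r\le\varepsilon\rho$. In that region, \eqref{res} shows that
$-\Delta B\ge c\sqrt\rho\,h^2/(r\log\rho)^2\ge\EE$ for large $\rho$.

\paragraph{The barrier elsewhere.}
Now let $x\ne0$ if $d=1$, and $r(x)>\varepsilon\rho$ if $d\ge2$. Here
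$\EE\le C$ and $k\le C\rho$. As a function of $r$, $k^4$ satisfies
$4h^3\le|(k^4)'|\le Ch^3$ and $|(k^4)''|\le Ch^2$. With \eqref{rprop}, this gives
$\delta_{x'}=O(1/k)$ and
\[
\sum\delta_{x'}=\frac{12h^2+O(1)}{k^4},\qquad
\frac12\sum\delta_{x'}^2\ge\frac{16h^6}{k^8}-\frac C{k^3}.
\]
Expand $(1+\delta)^{5/8}$ to second order, and put $w=h^2/k^2\in[0,1]$. We get
\[
\Delta B\le\sqrt k\,\Big(\frac{15}2w-\frac{15}4w^3+\frac Ck\Big).
\]
The maximum of $\frac{15}2w-\frac{15}4w^3$ on $[0,1]$ is $5\sqrt{2/3}<5$. So
\eqref{bar} holds if $K_0$ is large.\qed

\subsection{Proof of Lemma~\ref{green}.}
Write $\phi=G(z,\cdot)$. By the maximum principle, $\phi\le\phi(z)$. Also
$\phi(z)=\sum V\phi^2+\sum_{\rm edges}(\nabla\phi)^2$. Take a lattice half-line
$z=z_0,z_1,\dots$ along which the modulus of the first coordinate increases. On
it $V\ge V(z)$, so the Cauchy--Schwarz inequality gives
\[
\phi(z)^2=\sum_i\big(\phi(z_i)^2-\phi(z_{i+1})^2\big)
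\le2\sqrt{\phi(z)/V(z)}\,\sqrt{\phi(z)}\le k(z)\phi(z).
\]
This is the first bound of \eqref{G1}. By \eqref{bar},
$(V-\Delta)B\ge\sqrt k+\EE$, and the maximum principle gives the second.

Since $B$ is a positive supersolution, the maximum principle also gives
\[
G(z,x)\le G(x,x)\frac{B(z)}{B(x)}\le B(z)k(x)^{-3/2}.
\]
Hence $\sum k^2\phi^2\le B(z)\sum\phi\sqrt k\le B(z)^2=k(z)^5$. Finally,
\[
\sum_{x'\sim x}(\phi(x')-\phi(x))^2=\Delta(\phi^2)(x)-2\phi(x)\Delta\phi(x)
\le\Delta(\phi^2)(x)+2\phi(z)\ind_z(x).
\]
Multiply by $k(x)^4$ and sum by parts. The result is at most
$18\sum\phi^2\Delta U+2k(z)^5$, and $\Delta U\le Ck^2$ completes the proof of
\eqref{G2}.\qed

\section{On sums of exponential variables.}

\subsection{Proof of Lemma~\ref{tooth}.}

\paragraph{Proof of \eqref{chern}.}
For $\lambda<1$, put $\Gamma(\lambda)=-\int_0^1\log(1-\lambda t)\,dt$. Comparing
a sum with an integral,
\[
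\log Ee^{\lambda T_j/j}\le j\Gamma(\lambda)-\log(1-\lambda_+).
\]
Let $\eta=\pm y/\sqrt{3j}$ and $s=1+\eta$. We may assume $s>0$. The level
$Z_j=\pm y$ is the level $T_j=j^2s^4/2$. Note that $6j\eta^2=2y^2$ and
$j\eta^4=y^4/(9j)$. By Chernoff's bound, it suffices to find $\lambda$, of the
sign of $\eta$ and bounded away from $1$, such that
\begin{equation}\label{rate}
\lambda s^4/2-\Gamma(\lambda)\ge6\eta^2+c\eta^4.
\end{equation}
For large $\eta$, take $\lambda=1/2$. For bounded $\eta$, define $\lambda$ by
\[
s^4=2\Gamma'(\lambda)=2\int_0^1\frac{t\,dt}{1-\lambda t}.
\]
This is an increasing bijection between $\lambda\in(-\infty,1)$ and
$s\in(0,\infty)$. With this choice, the derivative in $s$ of
$\lambda s^4/2-\Gamma(\lambda)-6\eta^2$ is $2F$, where $F=\lambda s^3-6\eta$.
Inverting $s^4=1+\frac23\lambda+\frac12\lambda^2+\frac25\lambda^3+\cdots$ gives
\[
\lambda=6\eta-18\eta^2+\tfrac{192}5\eta^3+O(\eta^4),\qquad
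F=\tfrac{12}5\eta^3+O(\eta^4).
\]
So \eqref{rate} follows if $F$ has no zero other than $\eta=0$.

Differentiating $\lambda^2s^4=2\int_0^\lambda t(1-t)^{-1}dt$ gives
$2\lambda s^3\,ds/d\lambda=(1-\lambda)^{-1}-s^4$. At a zero of $F$ with
$\eta\ne0$ we may substitute $\lambda s^3=6\eta$, and we find
\[
\frac{ds}{d\lambda}=\frac{2-4\eta^2-\eta^3}{12(1-\lambda)},\qquad
\frac{dF}{d\lambda}=s^3-\frac{6(1-2\eta)}s\,\frac{ds}{d\lambda}
=\frac{\eta^2(4+\eta)}{2s(1-\lambda)}>0 .
\]
Thus $F$ passes from negative to positive values at each of its zeros,
including $\eta=0$. It therefore has only one zero.

\paragraph{Proof of \eqref{cramer}.}
We recall Cram\'er's argument. Let $W=\sum a_i(\mathbf e_i-1)$, with
$\sum a_i^2=1$ and $\alpha=\max|a_i|$. We claim that
\begin{equation}\label{cr}
P(W>t)=Q(t)\big(1+O(\alpha(1+|t|^3))\big)
\qquad\text{when }t\ge-C\text{ and }\alpha t^3\le C.
\end{equation}
For bounded $t$ this is the Berry--Esseen theorem. For large $t$, we have
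$\log Ee^{tW}=t^2/2+O(\alpha t^3)$. Under the law $\tilde P$ tilted by $e^{tW}$,
the $\mathbf e_i$ are independent exponentials, and $W$ has mean
$t+O(\alpha t^2)$ and variance $1+O(\alpha t)$. By the Berry--Esseen theorem,
the distribution function of $W-t$ under $\tilde P$ is within $O(\alpha t^2)$ of
the standard Gaussian one. Hence
\[
P(W>t)=e^{-t^2/2+O(\alpha t^3)}\tilde E\big[e^{-t(W-t)};W>t\big]
=e^{O(\alpha t^3)}\big(Q(t)+O(\alpha t^2e^{-t^2/2})\big),
\]
which is \eqref{cr}.

Let $W_j=(T_j-ET_j)/\sqrt{{\rm var}\,T_j}$, for which $\alpha\asymp j^{-1/2}$.
We have $ET_j=j(j+1)/2$ and ${\rm var}\,T_j=j^3/3+O(j^2)$. So, for
$0\le y\le\sqrt{3j}$,
\begin{equation}\label{ZW}
\{\pm Z_j>y\}=\{\pm W_j>t_\pm\},\qquad t_\pm=2y+O\big((1+y^2)/\sqrt j\big).
\end{equation}
Now \eqref{cramer} follows from \eqref{cr}, the case of bounded $j$ being
trivial.

\paragraph{Proof of \eqref{birth}.}
Write $Y=Y(s)$, $a=(18s)^{1/4}$, $\mu=\sqrt{2s}=a^2/3$ and $X=\sqrt{3Y}-a$. If
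$X>y$, then $Z_j<-y$ for the least $j$ with $\sqrt{3j}>a+y$. If $X<-y$, then
$Z_j>y-\sqrt3$ for the least $j$ with $\sqrt{3j}\ge a-y$. By \eqref{chern}, $X$
has Gaussian tails, uniformly in $s$. Since $Y-\mu=(2aX+X^2)/3$, the
Cauchy--Schwarz inequality gives the bound on the Laplace transform. We also get
$E(Y-\mu)^2\le C(1+\mu)$. The jump rates give $E[Y(Y+1)]=2s=\mu^2$, which can be
rewritten as
\[
(2\mu+1)(\mu-EY)=E(Y-\mu)^2+\mu .
\]
This proves the bound on the mean.\qed

\subsection{Proof of Lemma~\ref{maxima}.}
By \eqref{ZW}, for $i\ge y^6$ the event $Z_i>y$ has the form
$W_i>2y+O(1/y)$.

(a) Let $j'=\lfloor j(1+y^{-2})\rfloor$, and stop at the first $i\in[j,j']$ with
$Z_i>y$. The increment $T_{j'}-T_i$ is at least its mean with probability at
least $c$, because its fourth central moment is at most $9$ times its squared
variance. In that case $W_{j'}\ge(1-Cy^{-2})W_i\ge2y-C/y$. We conclude with
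\eqref{cr}.

(b) Take $t=2y+C/y$ such that $W_i>t$ implies $Z_i>y$, and let $X$ be the number
of $i\in J$ with $W_i>t$. By \eqref{cr}, $EX\asymp|J|Q(t)$. If $i<j$ are $p$
places apart in $J$, the correlation $\varrho$ of $W_i$ and $W_j$ lies between
$0$ and $\sqrt{i/j}$. So $1-\varrho\ge c\min(p/y^2,1)$. Applying \eqref{cr} to
the normalized sum $W_i+W_j$, we get
\[
P(W_i>t,\,W_j>t)\le CQ\Big(t\sqrt{\tfrac2{1+\varrho}}\Big)
\le CQ(t)e^{-t^2(1-\varrho)/4}\le CQ(t)e^{-c\min(p,y^2)}.
\]
As $|J|\le y^5$, this gives $EX^2\le C\,EX$. Hence
$P(X>0)\ge(EX)^2/EX^2\ge c\,EX$.\qed

\begin{thebibliography}{99}
\bibitem{AG1} A.~Asselah, A.~Gaudilli\`ere. From logarithmic to subdiffusive
polynomial fluctuations for internal DLA and related growth models.
\emph{Ann. Probab.} 41 (2013).
\bibitem{AG2} A.~Asselah, A.~Gaudilli\`ere. Sublogarithmic fluctuations for
internal DLA. \emph{Ann. Probab.} 41 (2013).
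\bibitem{AG3} A.~Asselah, A.~Gaudilli\`ere. Lower bounds on fluctuations for
internal DLA. \emph{Probab. Theory Related Fields} 158 (2014).
\bibitem{AR} A.~Asselah, H.~Rahmani. Fluctuations for internal DLA on the comb.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016). arXiv:1309.3444.
\bibitem{AK} K.~B.~Athreya, S.~Karlin. Embedding of urn schemes into continuous
time Markov branching processes and related limit theorems.
\emph{Ann. Math. Statist.} 39 (1968).
\bibitem{BSY} A.~Bou-Rabee, V.~Silvestri, A.~Yadin. Gaussian fluctuations for
internal DLA on cylinders. arXiv:2604.21142 (2026).
\bibitem{DF} P.~Diaconis, W.~Fulton. A growth model, a game, an algebra,
Lagrange inversion, and characteristic classes.
\emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991).
\bibitem{F} D.~Freedman. On tail probabilities for martingales.
\emph{Ann. Probab.} 3 (1975).
\bibitem{FU} Y.~Fukai, K.~Uchiyama. Potential kernel for two-dimensional random
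walk. \emph{Ann. Probab.} 24 (1996).
\bibitem{HS} W.~Huss, E.~Sava. Internal aggregation models on comb lattices.
\emph{Electron. J. Probab.} 17 (2012), no.~30.
\bibitem{JLS1} D.~Jerison, L.~Levine, S.~Sheffield. Logarithmic fluctuations for
internal DLA. \emph{J. Amer. Math. Soc.} 25 (2012).
\bibitem{JLS2} D.~Jerison, L.~Levine, S.~Sheffield. Internal DLA in higher
dimensions. \emph{Electron. J. Probab.} 18 (2013).
\bibitem{JLS3} D.~Jerison, L.~Levine, S.~Sheffield. Internal DLA and the
Gaussian free field. \emph{Duke Math. J.} 163 (2014).
\bibitem{KS} G.~Kozma, E.~Schreiber. An asymptotic expansion for the discrete
harmonic potential. \emph{Electron. J. Probab.} 9 (2004), no.~1.
\bibitem{LBG} G.~Lawler, M.~Bramson, D.~Griffeath. Internal diffusion limited
aggregation. \emph{Ann. Probab.} 20 (1992).
\bibitem{LP} L.~Levine, Y.~Peres. Strong spherical asymptotics for rotor-router
aggregation and the divisible sandpile. \emph{Potential Anal.} 30 (2009).
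\bibitem{U} K.~Uchiyama. Green's functions for random walks on $\Z^N$.
\emph{Proc. London Math. Soc.} 77 (1998).
\end{thebibliography}

\end{document}
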